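# Glass singularities of every order for short-range attractive colloids in time-convolutionless mode-coupling theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time equation of time-convolutionless mode-coupling theory (TMCT) is analyzed for three-dimensional hard spheres with a narrow attractive well. The full wavenumber dependence is retained, and the structure factor solves the Percus–Yevick equation. For the square well, numerical work has found one glass-glass transition line and the $A_3$ and $A_4$ singularities. We prove that smooth monotone wells realize any prescribed bifurcation curve to arbitrary accuracy. Consequently, a single isotherm can contain any number of glass-glass transitions, and the $A_\ell$ singularity occurs for every $\ell$, arbitrarily close to any chosen volume fraction. For single-wavenumber schematic models, we also find the exact threshold for every $A_\ell$: it is the ratio of the extreme zeros of a Laguerre polynomial.

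## I. Introduction

Colloidal particles with a short-range attraction can be arrested by caging or by bonding. In mode-coupling theory (MCT) [1], the competition between these mechanisms produces a glass-glass transition. The transition line ends at an $A_3$ singularity and shrinks to an $A_4$ singularity as the well is widened [2–4]. Several $A_3$ and $A_4$ points have been found for the square-shoulder potential [5], and four glasses for binary hard spheres [6]. Singularities of arbitrary order are familiar in schematic MCT models [1]. To our knowledge, no order above $A_4$ has been obtained from a three-dimensional pair potential.

TMCT [7] keeps the memory functional of MCT but relates it differently to the density correlator. Götze and Schilling showed that a schematic model with an $A_3$ point in MCT has none in TMCT [8]. Narumi and Tokuyama then found numerically that TMCT does give a glass-glass transition and the $A_3$ and $A_4$ singularities for the square well [9]. They also showed that the schematic functional $v_1f+v_nf^n$ has an $A_3$ point for $n>3+2\sqrt2$ and an $A_4$ point at equality. Recent work has treated the full non-Markovian theory, which has the same long-time equation [10], and the exponent parameter of hard spheres [11]. These studies leave open whether TMCT has singularities beyond $A_4$ and how many glasses it allows.

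We show that neither the order nor the number is bounded, even for one species with a hard core and a monotone attraction. The starting point is the narrow-well functional that Bergenholtz, Fuchs, and Voigtmann derived asymptotically for MCT [3,12]. This functional becomes scale invariant when the Mayer function varies as the inverse square root of the gap between the particles. We prove that a slow modulation of this profile is reproduced in the bifurcation diagram, and that the diagram persists at nonzero well width.

Section II defines the model, and Sec. III presents the results for it. Section IV classifies the singularities of schematic models, and Sec. V is a summary. The two theorems are proved in the Appendix.

## II. Method

The hard-core diameter is the unit of length, $\rho$ is the number density, and $\phi=\pi\rho/6$. At fixed temperature, the potential $U$ is specified by its Mayer function $\mathcal M=e^{-U/k_BT}-1$. We take $\mathcal M=-1$ for $r<1$ and, for $r>1$,

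$$\mathcal M(r)=\varepsilon^{-1/2}a\!\left(\frac{r-1}{\varepsilon}\right),\qquad a(x)=\frac12\int_x^\infty y^{-3/2}B(-\eta\ln y)\,dy. \tag{1}$$

Here $0<\varepsilon,\eta<1$, and the profile $B\ge0$ is a smooth function supported in $[0,1]$. The function $a$ is nonincreasing, constant near $x=0$, and zero for $x\ge1$. Thus $U$ is a smooth, monotone attractive well of finite depth and of width at most $\varepsilon$.

Let $c(r)$ be the direct correlation function and $S_k=1/(1-\rho c_k)$. The Percus–Yevick approximation (PYA) reads

$$rc(r)=\mathcal M(r)Y(r),\qquad Y(r)=r+\frac1{2\pi^2}\int_0^\infty k\sin(kr)\frac{\rho c_k^2}{1-\rho c_k}\,dk. \tag{2}$$

With $\mathbf p=\mathbf q-\mathbf k$, $\mu=\hat{\mathbf q}\cdot\hat{\mathbf k}$, and $\nu=\hat{\mathbf q}\cdot\hat{\mathbf p}$, the memory functional and the TMCT fixed-point equation are [7–9]

$$\mathcal F_q=\frac{\rho S_q}{2q^2}\int\frac{d^3k}{(2\pi)^3}S_kS_p(\mu kc_k+\nu pc_p)^2f_kf_p, \tag{3}$$

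$$f_q=\mathcal T_q(f)=\exp(-1/\mathcal F_q). \tag{4}$$

An *arrested solution* is a nonzero continuous solution with $f_q=O(q^{-4})$ at large $q$. Following the usual prescription, we take the Debye–Waller factor to be the pointwise greatest solution. We label an arrested solution by its *scale*

$$t=\frac\eta2\ln\left(\varepsilon^2\int_0^\infty qf_q\,dq\right). \tag{5}$$

The localization length is then of order $\varepsilon e^{-t/\eta}$, and the Debye–Waller factor has the largest scale.

A state is an $A_\ell$ *singularity* if, at the Debye–Waller factor, $1-D\mathcal T$ has a one-dimensional kernel and the reduced (Lyapunov–Schmidt) scalar equation has a root of multiplicity exactly $\ell$.

## III. Results and discussion

### A. Bifurcation diagram

Let $g_c=(1+\phi/2)/(1-\phi)^2$ be the PYA contact value of hard spheres, and put $\gamma(\phi)=\rho g_c^2$. This function increases from $0$ to $\infty$ on $0<\phi<1$. The profile may depend smoothly on parameters $\alpha$ in a closed ball.

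**Theorem 1.** There is a universal constant $\Gamma_*>0$ with the following property. Suppose that $B>0$ on $I=[t_-,t_+]$ for all $\alpha$, and define $\Phi_0$ there by

$$\gamma\big(\Phi_0(t,\alpha)\big)\,B(t;\alpha)^2=\Gamma_*. \tag{6}$$

Let $J\subset(0,1)$ be a compact interval whose interior contains the range of $\Phi_0$. Fix an integer $\ell$ and $\delta>0$. For sufficiently small $\eta$ and all $\varepsilon<\varepsilon_0(\eta)$, the following hold.

(a) For $\phi\in J$, Eq. (2) has a solution with $S_k>0$, smooth in $(\phi,\alpha)$, whose structure factor tends to that of hard spheres as $\varepsilon\to0$. With this input, Eq. (4) has a greatest solution.

(b) For each $t\in I$ and each $\alpha$, there is exactly one pair $(\phi,f)$ such that $\phi\in J$ and $f$ is an arrested solution of scale $t$. The pair is smooth in $(t,\alpha)$, and

$$\phi=\Phi(t,\alpha),\qquad \|\Phi-\Phi_0\|_{C^\ell}<\delta. \tag{7}$$

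Up to a nonvanishing factor, $\Phi(t,\alpha)-\phi=0$ is the reduced equation. The kernel of $1-D\mathcal T$ is one-dimensional where $\partial_t\Phi=0$ and trivial elsewhere.

(c) Every arrested solution with $\phi\in J$ and scale $t\ge t_-$ satisfies $|\gamma(\phi)B(t;\alpha)^2-\Gamma_*|<\delta$.

Equation (6) can be solved for $B$. Hence every smooth curve $\Phi_0:I\to(0,1)$ is, to arbitrary accuracy, the bifurcation curve of an attractive colloid.

The mechanism is as follows. For $a(x)\propto x^{-1/2}$, the narrow-well functional contains no length. At one critical coupling, all localization lengths then solve the equation simultaneously. A slowly varying $B$ selects the lengths at which the local coupling $\gamma B^2$ is critical.

### B. Glass-glass transitions

**Corollary 1.** Let $0<\phi_1<\dots<\phi_m<1$. There is a well of the form (1) for which isothermal compression produces $m$ successive glass-glass transitions, arbitrarily close to $\phi_1,\dots,\phi_m$. Each is a fold at which the Debye–Waller factor jumps.

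*Proof.* Take $I=[1/4,3/4]$ and $0<\phi_0<\phi_1$. Choose $\Phi_0$ with only nondegenerate interior critical points. Let its local minima be $t_0<\dots<t_m$, with values $\phi_0,\dots,\phi_m$, and let it increase on $[t_m,t_+]$. Define $B$ on $I$ by Eq. (6), and extend it smoothly so that it is nonincreasing beyond $t_+$.

Fix $\phi_+$ between $\phi_m$ and $\Phi_0(t_+)$. For small $\delta$, part (c) excludes scales $t>t_+$ when $\phi\le\phi_+$. By part (b) with $\ell=2$, the Debye–Waller factor corresponds to the largest root of $\Phi(t)=\phi$, and $\Phi$ has the same pattern of critical points as $\Phi_0$. When $\phi$ reaches the value of the $j$th minimum, $j\ge1$, the largest root jumps to that minimum from the preceding increasing branch. ∎

### C. Higher-order singularities

**Corollary 2.** For every $\ell\ge3$ and every $\phi_*\in(0,1)$, there is a well of the form (1) with an $A_\ell$ singularity arbitrarily close to $\phi_*$. The volume fraction and $\ell-2$ shape parameters unfold it completely.

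*Proof.* Let $I=[1/4,3/4]$ and $x=t-1/2$. Choose a smooth $0\le\zeta\le1$, supported in $[0,1]$ and equal to one on $I$. For $\alpha$ in a small ball, set

$$B=\sqrt{\Gamma_*/\gamma(\phi_*)}\;\zeta(t)\Big(1-x^\ell+\sum_{j=1}^{\ell-2}\alpha_jx^j\Big).$$

On $I$, $\Phi_0$ is a function of the last factor, with negative derivative. Hence the map

$$(\alpha,t)\mapsto(\partial_t\Phi_0,\dots,\partial_t^{\ell-1}\Phi_0)$$

vanishes at $(0,1/2)$ and has an invertible diagonal Jacobian there. Moreover, $\partial_t^\ell\Phi_0>0$ at this point.

By Eq. (7), the corresponding map for $\Phi$ has a nearby regular zero $(\alpha_c,t_c)$. Put $\phi_c=\Phi(t_c,\alpha_c)$. The reduced equation has a root of multiplicity exactly $\ell$, and $(\phi,\alpha)$ vary its Taylor coefficients of orders $0,\dots,\ell-2$ independently.

It remains to show that this root is the Debye–Waller factor. We have $\Phi(t,\alpha_c)>\phi_c$ on $(t_c,3/4]$. Near $t_c$ this follows from $\partial_t^\ell\Phi>0$, and elsewhere from uniform closeness to $\Phi_0$. For $t\ge3/4$, $\gamma(\phi_c)B^2$ lies below $\Gamma_*$ by a fixed amount, so part (c) excludes these scales. ∎

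## IV. Schematic model

We next consider all single-wavenumber models

$$\mathcal F=\sum_{j=1}^Mv_jf^{n_j},\qquad v_j>0,\quad 0<n_1<\dots<n_M, \tag{8}$$

with real powers and any number of terms. With $s=-\ln f$, Eq. (4) becomes

$$D(s)\equiv s\sum_jv_je^{-n_js}-1=0. \tag{9}$$

An $A_\ell$ singularity means that the smallest root has multiplicity $\ell$. A common factor in the powers can be absorbed into $s$ and the $v_j$, so the natural measure of nonlinearity is $R=n_M/n_1$.

Let $x_1<\dots<x_m$ be the zeros of the Laguerre polynomial $L_m$, let $\lambda_j$ be the Gauss–Laguerre weights, and put $R_m=x_m/x_1$.

**Theorem 2.** Let $m\ge2$.

(a) If Eq. (9) has at least $2m-1$ roots, counted with multiplicity, then $R\ge R_m$. Equality holds only for the models

$$\mathcal F=\frac1{s_c}\sum_{j=1}^m\lambda_je^{x_j}f^{x_j/s_c},\qquad s_c>0. \tag{10}$$

(b) The model (10) has an $A_{2m}$ singularity at $f=e^{-s_c}$. Arbitrarily close to it are models with an $A_{2m-1}$ singularity.

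Consequently, among models with $R\le R_{\max}$, the $A_{2m}$ singularity occurs if and only if $R_{\max}\ge R_m$. The $A_{2m-1}$ singularity occurs if and only if $R_{\max}>R_m$.

The tabulated Laguerre zeros give the following thresholds.

| Singularities | $A_3,A_4$ | $A_5,A_6$ | $A_7,A_8$ | $A_9,A_{10}$ |
|---|---|---|---|---|
| $R_m$ | $3+2\sqrt2$ | 15.13 | 29.13 | 47.96 |

The first entry is the value found for two terms in Ref. [9]. Theorem 2 shows that additional terms cannot lower it.

Since $x_1\sim j_0^2/4m$ and $x_m\sim4m$, where $j_0$ is the first zero of the Bessel function $J_0$ [13], the threshold for $A_\ell$ grows as $4\ell^2/j_0^2$. In MCT, the ratio $R=\ell$ suffices: take for $\mathcal F/f$ the Taylor polynomial of degree $\ell-1$ of $1/(1-f)$ at a small positive $f$. The nonlinearity required by TMCT is thus quadratic in $\ell$, whereas that required by MCT is at most linear.

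## V. Summary

For hard spheres with a monotone short-range attraction, TMCT with the PYA structure factor has arbitrarily many glass-glass transitions and $A_\ell$ singularities of every order. Equation (6) gives the shape of the well that produces a desired diagram. In single-wavenumber models, the exact threshold for each order is a ratio of Laguerre zeros.

These results concern the fixed-point equation and not the relaxation toward it. The wells are designed for the purpose, and no claim is made that the square well has singularities beyond $A_4$. The proof gives no numerical values for $\Gamma_*$ or for the admissible $\eta$ and $\varepsilon$. Whether $A_5$ occurs at experimentally accessible widths therefore remains open.

## Appendix

We first let $\eta\to0$ in the narrow-well equation and then restore a small $\varepsilon$. Except in Sec. D, wavenumbers are measured in units of $1/\varepsilon$. Positive constants are denoted by $c$ and $C$.

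### A. Two convergence lemmas

Put $w(q)=(1+q)^{-4}$. Let $X$ be the space of continuous functions on $(0,\infty)$ with finite norm $\|f\|=\sup|f|/w$, and let $N(f)=\int_0^\infty qf\,dq$. Equation (5) reads $N(f)=e^{2t/\eta}$. *Local* convergence means uniform convergence on compact subsets of $(0,\infty)$.

Let $G:X\times X\to C(0,\infty)$ be symmetric, bilinear, and nonnegative on nonnegative functions. Define

$$Tf(q)=\exp(-q^2/G_q[f,f]),$$

read as zero where $G_q[f,f]\le0$. The map $T$ preserves order on nonnegative functions, and its fixed points satisfy $0\le f<1$.

We say that $G^n\to G$ *regularly* if the following conditions hold with $\sigma_n=q^2/(q^2+\varepsilon_n^2)$, for some $0\le\varepsilon_n\to0$.

- **(C1)** $|G^n_q[f,g]|\le C\sigma_n(q)\|f\|\|g\|$. Each parameter derivative of $G^n$ obeys a bound of the same form.
- **(C2)** If $f_n,g_n$ are bounded in $X$, then $G^n[f_n,g_n]$ has a locally convergent subsequence. If also $f_n\to f$ and $g_n\to g$ locally, the limit is $G[f,g]$.
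- **(C3)** If $0\le f_n\to f\ne0$ locally, then $G^n_q[f_n,f_n]\ge c\sigma_n(q)$ on some interval $(0,q_0]$ for all large $n$.

Parameters are allowed to run along convergent sequences, so the conclusions below are uniform on compact parameter sets.

**Lemma 1.** Suppose that $G^n\to G$ regularly.

(i) On a neighborhood of any $0\le f_0\ne0$ in $X$, the maps $T_n$ are smooth for large $n$, each derivative is bounded uniformly in $n$, and $T_nf\to Tf$. For $f_n$ in this neighborhood and bounded $h_n$, the sequence $DT_n(f_n)h_n$ has a subsequence converging in $X$.

(ii) A bounded sequence of fixed points of $T_n$ with $N(f_n)\ge c$ has a subsequence converging in $X$ to a nonzero fixed point of $T$.

*Proof.* For $j\ge1$,

$$\partial_G^je^{-q^2/G}=G^{-j}P_j(q^2/G)e^{-q^2/G},$$

where $P_j$ is a polynomial with $P_j(0)=0$. By (C1), $T_n$ and each of its derivatives are therefore $O(e^{-cq^2})$ for $q\ge q_0$.

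By (C1) again, the lower bound (C3) extends to a neighborhood of $f_0$. Hence, for $q\le q_0$, both $1-T_nf$ and each derivative are $O(q^2/\sigma_n)=O(q^2+\varepsilon_n^2)$. These estimates give smoothness and the uniform bounds. They also turn the local convergence in (C2) into convergence in $X$. This proves (i).

In (ii), (C2) gives a subsequence converging locally to a fixed point $f$. Dominated convergence gives $N(f)\ge c$. Then (C3) applies, and the same estimates give convergence in $X$. ∎

The next lemma adapts the collectively compact approximation of Anselone [14].

**Lemma 2.** Let $z_0(\xi)$ be a continuous family of zeros of a smooth Banach-space map $E(z,\xi)$, with $D_zE$ invertible and $\xi$ in a compact convex body. Suppose that on a neighborhood of this family $E_n\to E$ pointwise, with each derivative bounded uniformly in $n$. For $\xi_n\to\xi$, put

$$L_n=D_zE_n(z_0(\xi_n),\xi_n),\qquad L=D_zE(z_0(\xi),\xi).$$

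Suppose that $(L_n-L)h_n$ has a convergent subsequence whenever $h_n$ is bounded.

Then, for large $n$, $E_n(\cdot,\xi)$ has exactly one zero $z_n(\xi)$ within a fixed distance of $z_0(\xi)$. The derivative $D_zE_n$ is invertible there, and $z_n\to z_0$ in every $C^\ell$ norm.

*Proof.* Pointwise convergence and bounded second derivatives imply $(L_n-L)h\to0$ for each fixed $h$. Suppose that

$$[L+\theta_n(L_n-L)]h_n\to0,\qquad \|h_n\|=1,\quad\theta_n\in[0,1].$$

Compactness and the invertibility of $L$ give a subsequence $h_n\to h$. Then $Lh=0$ and $\|h\|=1$, a contradiction.

The operators joining $L$ to $L_n$ are thus uniformly bounded below. By the method of continuity, $L_n^{-1}$ exists and is uniformly bounded. The contraction principle gives the unique zero and its uniform convergence. Implicit differentiation bounds each derivative of $z_n$, and interpolation gives convergence in $C^\ell$. ∎

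### B. The scale-invariant equation

For bounded continuous $\omega\ge0$, define the symmetric form $G^\omega$, with associated map $T_\omega$, by

$$G^\omega_q[f,f]=\int d^3k\,\frac{\omega(k)}k\mu^2f(k)f(p). \tag{11}$$

This expression extends continuously to $q=0$. If $f$ is a fixed point for $\omega$, then $f(\Lambda\,\cdot)$ is a fixed point for $\omega(\Lambda\,\cdot)$. For $0\le f\le1$,

$$G_q^\omega[f,f]\le\tfrac{4\pi}3\|\omega\|_\infty N(f). \tag{12}$$

Fixed points with $N(f)=1$ therefore obey a Gaussian bound that depends only on $\|\omega\|_\infty$.

Suppose that the $\omega_n$ and their parameter derivatives are uniformly bounded, and that $\omega_n\to\omega$ locally. Then (C1) holds with $\sigma_n=1$. For (C2), use

$$d^3k=(2\pi kp/q)\,dk\,dp,\qquad |q-k|\le p\le q+k. \tag{13}$$

The factor $p\mu^2/q$, restricted to this region, is continuous in $q>0$ as an element of $L^1(w(k)w(p)\,dk\,dp)$. This gives equicontinuity, and dominated convergence identifies the limit. If $\omega>0$ on a dense set, (C3) follows by restricting $k$ to an interval on which $\omega f>0$. The convergence is then regular.

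**Lemma 3.** There is exactly one constant $\omega=\Gamma_*$ for which $T_\omega$ has a nonzero fixed point. The fixed point $f_*$ with $N(f_*)=1$ is unique. With $K=DT_{\Gamma_*}(f_*)$ and $\chi=\partial_\Gamma T_\Gamma f_*|_{\Gamma_*}$, the operator

$$(h,\lambda)\mapsto(h-Kh-\lambda\chi,\;N(h)) \tag{14}$$

is invertible on $X\times\mathbb R$.

*Proof. Existence.* Put $\omega_n=\Gamma_1(1-|\ln k|/n)_+$ and $u=(1-q)_+/2$. The function $G_q^{\omega_1}[u,u]$ is positive on $[0,1]$. Hence, for one sufficiently large $\Gamma_1$, we have $T_{\omega_n}u\ge u$ for all $n$.

The iterates of $u$ increase. They stay below a Gaussian because $\omega_n$ has compact support, so they converge to a nonzero fixed point.

Dilate this fixed point so that $N=1$. The dilated weights differ from constants in $[0,\Gamma_1]$ by at most $\Gamma_1|\ln k|/n$, so a subsequence converges locally to a constant. The constant is positive, since otherwise (C2) and Eq. (12) would force $N\to0$. Lemma 1(ii) now gives a nonzero fixed point for this constant.

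*Uniqueness.* We use the sliding method [15]. A nonzero fixed point for a constant weight is positive near zero by (C3). Positivity on $(0,q)$ implies positivity on $(0,2q)$, so it is positive everywhere.

Let $u$ and $v$ be nonzero fixed points for constants $\Gamma\le\Gamma'$. Put $v_\Lambda=v(\cdot/\Lambda)$ and $\underline u=\min(u,v_\Lambda)$. For $q\ge1$,

$$u-v_\Lambda\le T_\Gamma u-T_\Gamma\underline u\le Ce^{-cq^2}\|u-\underline u\|,$$

with constants independent of $\Lambda$. Choose $q_1\ge1$ such that $Ce^{-cq^2}\le w(q)/2$ for $q\ge q_1$. If $v_\Lambda\ge u$ on $(0,q_1]$, then $\|u-\underline u\|\le\|u-\underline u\|/2$, so $v_\Lambda\ge u$ everywhere.

Since $G^{\Gamma'}_q[v_\Lambda,v_\Lambda]=\Lambda^2G^{\Gamma'}_{q/\Lambda}[v,v]$, this ordering holds for large $\Lambda$. Let $[\Lambda_0,\infty)$ be the maximal half-line on which it holds. Comparison of $N$ shows that $\Lambda_0>0$.

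If $v_{\Lambda_0}\ne u$ or $\Gamma'>\Gamma$, then

$$G_q^{\Gamma'}[v_{\Lambda_0},v_{\Lambda_0}]>G_q^\Gamma[u,u]\qquad(0\le q\le q_1).$$

This strict inequality persists for slightly smaller $\Lambda$, contradicting the choice of $\Lambda_0$. Thus $\Gamma'=\Gamma$ and $u=v_{\Lambda_0}$. Taking $u=v=f_*$ gives $\Lambda_0=1$, so $f_*$ is nonincreasing.

*Invertibility.* By Lemma 1 and its proof, $K$ is compact and maps into the subspace $X_0$ on which $h/w$ vanishes at $0$ and $\infty$. If $0\le h\ne0$, then $Kh>0$ everywhere. Also, $\chi=-f_*\ln f_*/\Gamma_*$ is positive and belongs to $X_0$.

As $\Lambda\downarrow1$, the differences $f_*(\cdot/\Lambda)-f_*$ are nonnegative and tend to zero in $X$. Normalized to unit norm, they satisfy $h=Kh+o(1)$. Compactness yields an everywhere positive $e=Ke$.

The Krein–Rutman theorem [16] states that a compact positive operator on a Banach space with a generating cone has a nonzero positive eigenfunctional at its spectral radius, provided that radius is positive. On $X_0$, this functional $\psi$ is a positive measure, so $\psi(e)>0$ and $\psi(\chi)>0$. The first inequality shows that the spectral radius is one. Hence $\psi K=\psi$.

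Let $(h,\lambda)$ lie in the kernel of (14). Then $h\in X_0$, and applying $\psi$ gives $\lambda=0$. If $h$ changed sign, we would have $K|h|>|Kh|=|h|$ everywhere, contradicting $\psi K=\psi$. So $h$ has one sign, and $N(h)=0$ forces $h=0$. The operator (14) is the identity plus a compact operator and is therefore invertible. ∎

### C. Slow modulation

Let $\hat a(k)=\int_0^\infty a(x)e^{ikx}dx$. The *narrow-well equation* is $f=T_\omega f$ with

$$\omega(k)=\gamma(\phi)\,k|\hat a(k)|^2/\pi. \tag{15}$$

This weight is positive on a dense set because $\hat a$ is entire and nonzero. Exchanging the order of integration in Eq. (1) gives $\omega(k)=\gamma\,\Omega_\eta(\eta\ln k)$, where

$$\Omega_\eta(t)=\frac1\pi\left|\int_0^\infty\frac{e^{iz}-1}{2iz^{3/2}}B(t-\eta\ln z)\,dz\right|^2.$$

The kernel has integral $\sqrt\pi e^{i\pi/4}$. It is absolutely integrable, also after multiplication by $\ln z$. Hence each derivative of $\Omega_\eta$ in $(t,\alpha)$ is bounded uniformly in $\eta$, and $\Omega_\eta=B^2+O(\eta)$ uniformly.

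For a solution of scale $t$, put $g(q)=f(e^{t/\eta}q)$. The equations become

$$g=T_{\tilde\omega}g,\qquad N(g)=1,\qquad\tilde\omega(k)=\gamma(\phi)\Omega_\eta(t+\eta\ln k).$$

As $\eta\to0$, the weight tends locally to the constant $\gamma(\phi)B(t)^2$. By Lemmas 1 and 3, Lemma 2 applies with $z=(g,\phi)$, $\xi=(t,\alpha)$, and $z_0=(f_*,\Phi_0)$. It gives a branch with invertible derivative, on which $\phi\to\Phi_0$ in $C^\ell$.

Now take any sequence of arrested solutions with $\eta_n\to0$, $\phi_n\in J$, and arbitrary scales $t_n$. Along a subsequence, $\gamma(\phi_n)B(t_n;\alpha_n)^2$ converges, and the weights $\tilde\omega$ converge locally to the same constant. As in the existence proof, this constant is positive. Lemmas 1(ii) and 3 show that it equals $\Gamma_*$ and that $g_n\to f_*$.

This proves part (c) for the narrow-well equation. If $t_n\in I$, the solutions eventually lie in the uniqueness neighborhood of Lemma 2. The branch therefore contains all solutions with $t\in I$ and $\phi\in J$.

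From now on $\eta$ is fixed, and small enough that these statements hold with $\delta/2$.

### D. The structure factor

This section uses unscaled wavenumbers. For hard spheres, Eq. (2) has an explicit solution $Y_0$ for every $0<\phi<1$ [17]. It is smooth in $\phi$ and satisfies $Y_0(1)=g_c$, $1-\rho c_k>0$ for $k\ge0$, and $c_k=O(k^{-2})$.

Regard Eq. (2) as an equation for $Y\in C[0,2]$. For bounded $Y$, the relation

$$kc_k=4\pi\int_0^2\mathcal MY\sin kr\,dr$$

and Plancherel's theorem give $|c_k|\le C/(1+k)$ and $\|kc_k\|_2\le C$. The contribution $c^{\rm w}$ of the well obeys $|c_k^{\rm w}|\le C\varepsilon^{1/2}/(1+k)$.

Every term in the integrand of Eq. (2), and in its derivatives, contains at least two factors of this type. Since $\int k|c_k\tilde c_k|\,dk\le\|kc_k\|_2\|\tilde c_k\|_2$, the equation is smooth near $Y_0$. It differs from the hard-sphere equation by $O(\varepsilon^{1/2})$, and so does each of its derivatives.

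The hard-sphere linearization is

$$\delta Y\mapsto\delta Y-\frac1{2\pi^2}\int_0^\infty\sin(kr)(S_k^2-1)\,k\,\delta c_k\,dk.$$

The integral operator is compact because $S_k^2-1$ is integrable. For an element of the kernel, the function with Fourier transform $S_k^2\delta c_k$ equals $\delta c+\delta Y/r=0$ for $r<1$. On the other hand, $\delta c=0$ for $r>1$. Parseval's identity gives $\int k^2S_k^2(\delta c_k)^2dk=0$. Thus $\delta c=0$, and then $\delta Y=0$.

Lemma 2 now yields solutions $Y_\varepsilon\to Y_0$ with uniformly bounded parameter derivatives. Their structure factors satisfy $c\le S_k\le C$ and $|S_k-1|\le C/(1+k)$.

### E. Nonzero well width

Return to scaled wavenumbers, write $S(k)=S_{k/\varepsilon}$, and define

$$\beta(k)=\varepsilon^{-1/2}\int_0^2\mathcal M(r)Y_\varepsilon(r)e^{ik(r-1)/\varepsilon}dr,\qquad b(k)=\operatorname{Im}[e^{ik/\varepsilon}\beta(k)].$$

Equations (3) and (4) are exactly $f=T_\varepsilon f$, where $T_\varepsilon$ is associated with

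$$G_q^\varepsilon[f,g]=\frac\rho\pi S(q)\int d^3k\,S(k)S(p)V^2f(k)g(p),\qquad V=\mu b(k)+\nu b(p). \tag{16}$$

Plancherel's theorem gives

$$\|b\|_2+\varepsilon\|b'\|_2\le C, \tag{17}$$

and the same bound holds for parameter derivatives.

The well contributes $\int_0^1a(x)Y_\varepsilon(1+\varepsilon x)e^{ikx}dx$ to $\beta$. The core contributes $\varepsilon^{-1/2}\kappa_\varepsilon(k/\varepsilon)$, where $\kappa_\varepsilon(y)=-\int_0^1Y_\varepsilon(r) e^{iy(r-1)}dr$. Both $\kappa_\varepsilon$ and $\kappa_\varepsilon'$ converge in $L^2$. Hence, for every $k_0>0$,

$$\beta\to g_c\hat a,\qquad\varepsilon\beta'\to0\qquad\text{in }L^2(k_0,\infty). \tag{18}$$

We show that $G^\varepsilon\to G^\omega$ regularly, with $\omega$ given by Eq. (15) and $\sigma=q^2/(q^2+\varepsilon^2)$.

*Condition (C1).* The inequality $V^2\le2b(k)^2+2b(p)^2$ and Eq. (17) give $\int V^2w(k)w(p)\,d^3k\le C$.

For $q\le\varepsilon$, put $\mathbf j(\mathbf k)=\hat{\mathbf k}\,b(k)$. Then $V=\hat{\mathbf q}\cdot[\mathbf j(\mathbf k)-\mathbf j(\mathbf k-\mathbf q)]$, so

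$$V^2\le q^2\int_0^1|\nabla\mathbf j(\mathbf k-\theta\mathbf q)|^2d\theta.$$

Since $|\nabla\mathbf j|\le|b'|+|b|/k$ and $w(k)\le16\,w(|\mathbf k-\theta\mathbf q|)$, the same integral is at most $Cq^2/\varepsilon^2$. Parameter derivatives follow from the Cauchy–Schwarz inequality.

*Condition (C2).* Put $b_0=g_c\operatorname{Im}[e^{ik/\varepsilon}\hat a]$. Equations (17) and (18) imply $\int w\,(b-b_0)^2d^3k\to0$. We may therefore replace $b$ by the uniformly bounded function $b_0$, and then each $S$ by one. The error is $o(1)\|f\|\|g\|$, locally uniformly in $q$.

Equicontinuity now follows from Eq. (13), as in Sec. B. In those coordinates, the Riemann–Lebesgue lemma removes all terms containing $e^{\pm2ik/\varepsilon}$, $e^{\pm2ip/\varepsilon}$, or $e^{i(\pm k\pm p)/\varepsilon}$. What remains of $V^2$ is

$$\tfrac12g_c^2\big(\mu^2|\hat a(k)|^2+\nu^2|\hat a(p)|^2\big).$$

By the symmetry $\mathbf k\leftrightarrow\mathbf p$, the limit is Eq. (11) with the weight (15).

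*Condition (C3).* Restrict $k$ to a compact interval $W\subset(0,\infty)$ on which $f>0$, and put $p=k+qz$ with $|z|\le1$. Then $d^3k=2\pi kp\,dk\,dz$, $\mu=-z+O(q)$, and $\nu=z+O(q)$.

Let $q$ and $\varepsilon$ tend to zero in any ratio. By Eq. (18), $\|\beta(\cdot+qz)-\beta\|_{L^2(W)}$ is both $o(1)$ and $o(q/\varepsilon)$, hence $o(\sqrt\sigma)$. Also $q=o(\sqrt\sigma)$. Therefore

$$V=zg_c\operatorname{Im}\big[e^{ik/\varepsilon}(e^{iqz/\varepsilon}-1)\hat a(k)\big]+o(\sqrt\sigma)$$

in $L^2(W)$, uniformly in $z$. The Riemann–Lebesgue lemma gives

$$\int_WV^2dk=\tfrac12g_c^2z^2|e^{iqz/\varepsilon}-1|^2\int_W|\hat a|^2dk+o(\sigma).$$

Since $\int_{-1}^1z^2|e^{iqz/\varepsilon}-1|^2dz\ge c\sigma$, condition (C3) follows.

*Greatest solution.* For $u_H=e^{-q^2/H}$,

$$\frac{G^\varepsilon_q[u_H,u_H]}H\le C\int_0^\infty\frac{k^2}He^{-k^2/H}b^2dk\le C\left(\frac{k_0^2}H+\int_{k_0}^\infty b^2dk\right).$$

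By Eq. (18), we can choose $k_0$ and then $H_0$ such that the right side is at most $1/2$ for all $H\ge H_0$ and small $\varepsilon$. Thus $T_\varepsilon u_H\le u_{H/2}$.

By (C1), every fixed point in $X$ lies below some $u_H$. By iteration, it lies below $u_{H_0}$. The iterates of $u_{H_0}$ therefore decrease to the greatest fixed point. Together with Sec. D, this proves part (a). It also bounds all fixed points in $X$ uniformly in $\varepsilon$.

*Completion of the proof of Theorem 1.* Apply Lemma 2 to

$$E_\varepsilon(f,\phi;t,\alpha)=\big(f-T_\varepsilon f,\;N(f)-e^{2t/\eta}\big).$$

The limiting family is the branch of Sec. C with the dilation undone. It is continuous in $X$, because its members tend to one at $q=0$ and have Gaussian tails. Its derivative with respect to $(f,\phi)$ is invertible, because dilations are isomorphisms of $X$. Lemma 1(i) supplies the other hypotheses. We obtain a smooth branch that satisfies Eq. (7).

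By Lemma 1(ii), any sequence of solutions with $\varepsilon\to0$, $\phi\in J$, and $t\ge t_-$ has a subsequence converging in $X$ to a narrow-well solution. Part (c) and the uniqueness in part (b) therefore follow from Sec. C.

Finally, fix a point of the branch, and put $K=DT_\varepsilon$ and $\chi=\partial_\phi T_\varepsilon$ there. By Lemma 2, the operator (14) formed with them is invertible. We can thus solve

$$f-T_\varepsilon f=\Theta\chi,\qquad N(f)=e^{2t/\eta}$$

locally for $f$ and the scalar $\Theta$ as functions of $(t,\phi,\alpha)$. The reduced equation is $\Theta=0$. Differentiation gives $\partial_\phi\Theta=-1$ at the chosen point, so $\Theta$ is a nonvanishing multiple of $\Phi-\phi$.

The operator (14) maps $(\partial_tf,\partial_t\Phi)$ to a nonzero multiple of $(0,1)$. Hence $h=Kh$ holds exactly when $(h,0)$ is proportional to $(\partial_tf,\partial_t\Phi)$. This proves the statement about the kernel. ∎

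### F. Proof of Theorem 2

We use the classical bound that a nonzero real sum $\sum_jP_j(s)e^{a_js}$, with polynomials $P_j$ and distinct $a_j$, has at most $\sum_j(\deg P_j+1)-1$ real zeros, counted with multiplicity [18]. The number $Z$ of roots of Eq. (9) is therefore at most $2M$. It is even because $D(0)=D(\infty)=-1$, so $Z\ge2m-1$ implies $Z\ge2m$.

*Step 1: one multiple root.* This step uses the known link between exponential interpolation and quadrature [19]. Given $s_c>0$, put $y_j=s_cn_j$ and $\tilde\lambda_j=s_cv_je^{-y_j}$. Then

$$D(s_c(1+u))=(1+u)\left[\sum_j\tilde\lambda_je^{-uy_j}-\int_0^\infty e^{-ux}e^{-x}dx\right].$$

Thus $s_c$ has multiplicity at least $2m$ exactly when the quadrature rule $(y_j,\tilde\lambda_j)$ is exact through degree $2m-1$ for the weight $e^{-x}$. The Gauss–Laguerre rule has this property. For the model (10) we have $Z\le2m$, so $s_c$ is its only root and has multiplicity exactly $2m$. This is the $A_{2m}$ singularity.

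Conversely, apply any such positive rule to $L_m(x)^2/(x-x_1)$, whose integral vanishes by orthogonality. If $y_1\ge x_1$, all terms are nonnegative, so every node is a zero of $L_m$. Since $M\ge m$, the rule is then the Gauss rule. The polynomial $L_m(x)^2/(x_m-x)$ gives the same conclusion if $y_M\le x_m$. Every other rule therefore has $R>R_m$.

*Step 2: distinct roots allow a smaller ratio.* Suppose that $Z\ge4$ and that $D$ has at least two distinct roots. Let the roots be $s_i$, with multiplicities $k_i$. Then $\sum_i(k_i-1)\le2M-2$.

Hold $n_1$ and $n_M$ fixed and vary the other parameters. The variations of $D$, divided by $s$, span the functions $e^{-n_js}$ for all $j$ and $se^{-n_js}$ for $1<j<M$. This space has dimension $2M-2$, and its nonzero elements have at most $2M-3$ zeros. Hermite interpolation in it is therefore solvable. By the implicit function theorem, the Taylor coefficients of $D$ of orders $0,\dots,k_i-2$ at all the $s_i$ can be given arbitrary small values.

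For each $k_i\ge2$, choose a monic polynomial $P_i=\sum_jp_{ij}x^j$ of degree $k_i$ whose roots are real, simple, and sum to zero. Let $d_i$ be the leading Taylor coefficient of $D$ at $s_i$. For small $\tau>0$, prescribe the coefficient of order $j\le k_i-2$ to be $d_ip_{ij}\tau^{k_i-j}$.

The parameters change by $O(\tau^2)$, so the coefficient of order $k_i-1$ is $O(\tau^2)$. Hence the perturbed function satisfies

$$\tau^{-k_i}D(s_i+\tau x)\to d_iP_i(x)$$

locally in $C^1$. It thus has at least $Z$ simple roots. These survive a small decrease of $n_M$, which lowers $R$.

*Step 3: the minimal ratio is attained.* Start from a model with $Z\ge2m$, $M_0$ terms, and ratio $R_0$. Consider all models with $Z\ge2m$, at most $M_0$ terms, and $R\le R_0$, normalized by $n_1=1$.

Since $D'=\sum_jv_j(1-n_js)e^{-n_js}$, all critical points lie in $[1/R_0,1]$. Since $Z\ge4$, some root either is a critical point or lies between two of them. Equation (9) at that root bounds $\sum_jv_j$ above and away from zero. All roots then lie in a fixed compact interval.

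A minimizing sequence for $R$ thus has a convergent subsequence. By Rolle's theorem, the limit has at least $2m$ roots. If weights vanish or powers merge in the limit, the ratio does not increase. A minimizer therefore exists.

By Step 2, the minimizer has only one distinct root. Step 1 gives $R_0\ge R_m$. If $R_0=R_m$, Step 2 excludes distinct roots in the original model, and Step 1 identifies it with Eq. (10). This proves part (a).

*Step 4: odd orders.* At the model (10), vary all $2m$ parameters. The interpolation argument of Step 2 now controls the Taylor coefficients at $s_c$ through order $2m-1$. Keep those through order $2m-2$ equal to zero, and make the next one small and positive.

Then $D>0$ just to the right of $s_c$. Since $D(\infty)=-1$, there is another root on the right. Since $Z\le2m$, there is none on the left. Thus $s_c$ is the smallest root and has multiplicity $2m-1$. This completes part (b). ∎
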